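\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\sfa{{\sf a}}
\def\sfb{{\sf b}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cB{\mathcal{B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title[Nonstandard growth with measurable integrands]
{Variational problems of nonstandard growth with integrands measurable in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local Lipschitz continuity is proved for scalar minimizers of a class of functionals with nonstandard growth whose integrands are merely measurable in one variable and Lipschitz in the others. The tangential derivatives and the normal flux are continuous. The class contains the $p(x)$-energy with any measurable exponent $p(x^1)$ bounded away from $1$ and $\infty$, and the double phase energy with any bounded coefficient $b(x^1)\ge0$. The gap between the exponents is arbitrary.
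\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interior regularity of scalar minimizers of functionals whose rate of growth changes from point to point. The two model cases are
\begin{equation}\label{models}
\int_\Omega |Du|^{p(x)}\,dx,
\qquad
\int_\Omega \big(|Du|^{r}+b(x)|Du|^{s}\big)\,dx,
\end{equation}
where $\Omega\subset\bR^d$, $d\ge2$, $1<\inf p\le\sup p<\infty$, $1<r<s<\infty$, and $b\ge0$ is bounded.

We allow the integrand to be only measurable in $x^1\in\bR$ and require a Lipschitz condition in $x'\in\bR^{d-1}$. Thus nothing more is asked of $p$ and $b$ if they depend on $x^1$ alone. Such integrands describe a laminate of power-law materials with different exponents, stacked in any order and with any thicknesses. We prove that every local minimizer is locally Lipschitz, and that $u_{x'}$ and the flux through the layers are continuous. The estimates do not depend on the arrangement of the layers.

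The standard theory of \eqref{models} requires continuity in all variables. Minimizers of the first functional are H\"older continuous if $p$ is log-H\"older \cite{Al}, and they are of class $C^{1,\alpha}$ if $p$ is H\"older \cite{CoM}. For the second one the usual conditions are $b\in C^\alpha$ and a bound on the gap, such as $s\le r+\alpha$ for bounded minimizers \cite{CM}. General theories can be found in \cite{Ma,HO,DM}. Without such conditions, minimizers may be discontinuous. This happens in Zhikov's example \cite{Zh}, where $p$ is constant in each of four quadrants; see also \cite{ELM,BDS}. The closest positive result is due to Acerbi and Fusco \cite{AF}. They proved H\"older continuity when $p$ takes two arbitrary values separated by one Lipschitz surface; see also \cite{AS}. For a general measurable exponent $p(x^1)$, even the continuity of minimizers was, as far as we know, open.

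For equations with a fixed growth rate, on the other hand, it is known that one variable may be exempt from regularity assumptions. For linear equations see \cite{CKV,KK,Kim,DK} and the survey \cite{Do}. For nonlinear equations see Byun and Y.~Kim \cite{BK}, and Y.~Kim \cite{YK}, who treats a constant exponent $p$. In these papers the layers have comparable conductivities. In \eqref{models} the ratio of the conductivities of two layers is a power of the gradient, which is the quantity to be estimated.

Our starting point is the method of D.~Kim \cite{Kim}, which develops that of \cite{KK}. One differentiates only in the regular directions, recovers the missing derivative from the equation viewed as an equation in $x^1$, and obtains H\"older estimates from a mixed norm with one large exponent. As in \cite{DK}, we use the flux $\sigma$ in place of $u_{x^1}$. Two further facts remove the restriction on the gap. First, $u_{x'}$ can be bounded before $\sigma$, and then $|\sigma|\le\Lambda$ implies that, on small balls, the mean oscillation of the large values of $\sigma$ is at most of order $\Lambda^{1-\theta}$, $\theta>0$. Second, linear laminates satisfy a mixed norm estimate whose constant is independent of the contrast. It shows that this oscillation can persist only over about $(\log\Lambda)^2$ dyadic scales, which is too few for $\sigma$ to reach the size $\Lambda$.

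Section \ref{main_sec} contains the assumptions and the main result. Linear laminates are treated in section \ref{lin_sec}. Sections \ref{smooth_sec} and \ref{flux_sec} give a priori estimates for smooth solutions, and in section \ref{final_sec} we pass to general minimizers.

We use the following notation. Points of $\bR^d$ are written $x=(x^1,x')$, $Du$ is the gradient, and $u_{x'}=(u_{x^2},\dots,u_{x^d})$. By $B_r(y)$ we mean the open ball, $B_r=B_r(0)$, and $Q_r=(-r,r)^d$. The average of $v$ over $B$ is $(v)_B$. The letter $N$ stands for constants that may change from line to line.

\section{Main result}\label{main_sec}

We consider the functional
$$
\cF(u,U)=\int_U G(x,|Du|_x)\,dx,
$$
where
$$
G(x,t)=\int_0^t g(x,s)\,ds,\qquad |z|_x=\big(a^{ij}(x)z_iz_j\big)^{1/2}.
$$
Fix $1<p\le2\le q<\infty$, $\delta\in(0,1)$, and $K\ge1$.

\begin{assumption}\label{as1}
The matrix $a=(a^{ij})$ is symmetric and Borel on $\bR^d$. The function $g:\bR^d\times(0,\infty)\to(0,\infty)$ is Borel in $x$ and $C^1$ in $t$. With $P=1+tg_t/g$, we have for all $x$, $z$, $t$
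$$
\delta|z|^2\le|z|_x^2\le\delta^{-1}|z|^2,\quad
\delta\le g(x,1)\le\delta^{-1},\quad p\le P(x,t)\le q.
$$
\end{assumption}

\begin{assumption}\label{as2}
For each $x^1$ the functions $a$, $g$, $P$ are locally Lipschitz in $(x',t)$, and
$$
|a_{x'}|+|tP_t|\le K,\qquad
|g_{x'}|/g+|P_{x'}|\le K\max\{t,1/t\}^{\mu},
$$
where $0\le\mu<\min\{(p-1)/(q-1),\,1/d\}$.
\end{assumption}

For example, $g=t^{p(x)-1}$ is admissible, with any small $\mu>0$, if $p(x)$ takes values in $[p,q]$ and is Lipschitz in $x'$ uniformly in $x^1$. The double phase integrand is admissible with $\mu=0$, for all $r$ and $s$, if $|b_{x'}|\le Nb$.

A function $u\in W^1_{1,\mathrm{loc}}(\Omega)$ is a \emph{local minimizer} if, for every open $U\Subset\Omega$, we have $\cF(u,U)<\infty$ and $\cF(u,U)\le\cF(u+\phi,U)$ for all $\phi\in \mathring W^1_1(U)$. No approximability of $u$ by smooth functions is assumed. Set
$$
A(x,z)=\frac{g(x,|z|_x)}{|z|_x}\,a(x)z,\qquad A(x,0)=0.
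$$
The Euler--Lagrange equation is
\begin{equation}\label{EL}
\Div A(x,Du)=0.
\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{as1} and \ref{as2} hold, and let $u$ be a local minimizer in $\Omega$. Then $u$ is locally Lipschitz, and $u_{x'}$ and $\sigma=A^1(x,Du)$ agree almost everywhere with continuous functions. If $U\Subset U'\Subset\Omega$, then $\|Du\|_{L_\infty(U)}$ and the modulus of continuity of $(u_{x'},\sigma)$ in $U$ are controlled in terms of $d$, $p$, $q$, $\delta$, $K$, $\mu$, $U$, $U'$, and $\cF(u,U')$ only.
\end{theorem}

The layers need not be flat.

\begin{corollary}
Let $\varphi\in C^{1,1}_{\mathrm{loc}}(\Omega)$ and $D\varphi\ne0$. Suppose that $p(x)$ and $b(x)$ in \eqref{models} are Borel functions of $\varphi(x)$. Then local minimizers of both functionals are locally Lipschitz. If these are step functions of $\varphi$, then minimizers are $C^1$ up to each interface from either side.
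\end{corollary}

\begin{proof}
Near a given point take $\varphi$ as the first coordinate. This produces a Lipschitz matrix $a$ and a positive Lipschitz Jacobian, which we include in $g$. Extend the data from a small cube by composing them with the projection onto the cube, and apply Theorem \ref{main}. In the case of step functions, $A$ is continuous up to the boundary of each layer. Since $A^1$ is strictly increasing in $z_1$, the relation $A^1(x,Du)=\sigma$ shows that the same is true of $u_{x^1}$.
\end{proof}

By Zhikov's example, one measurable variable cannot be replaced by two. We do not treat integrands that are only H\"older in $x'$, and we do not claim that the modulus of continuity in Theorem \ref{main} is a power.

We record some consequences of Assumption \ref{as1}, often used without comment. For $\varkappa\ge1$,
\begin{equation}\label{growth}
\varkappa^{p-1}g(x,t)\le g(x,\varkappa t)\le\varkappa^{q-1}g(x,t),
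\qquad pG\le tg\le qG.
\end{equation}
With $t=|z|_x>0$, we have $A\cdot z=tg$, $|A|\le Ng$, and
\begin{equation}\label{Az}
A_z=\frac gt\Big(a+(P-2)\frac{az\otimes az}{t^2}\Big),
\qquad N^{-1}\frac gt\,I\le A_z\le N\frac gt\,I.
\end{equation}

\section{Linear equations with a weight measurable in $x^1\in\bR$}\label{lin_sec}

We call a measurable symmetric matrix $\sfa$ on $B_R(y)$ \emph{$(\Theta,\alpha)$-regular} if its eigenvalues lie in $[\Theta^{-1},\Theta]$ and
$$
\int_{B_\rho(y)}|Dv|^2\le\Theta\,(\rho/r)^{d-2+2\alpha}\int_{B_r(y)}|Dv|^2
$$
whenever $0<\rho\le r\le R$ and $v\in W^1_2(B_r(y))$ satisfies $\Div(\sfa Dv)=0$. By the De Giorgi--Nash theorem, every uniformly elliptic matrix is regular, with $\Theta$ and $\alpha$ determined by $d$ and its ellipticity bounds. We need a case in which $\alpha$ is independent of the ratio of these bounds and $\Theta$ grows only polynomially.

Let $\omega_0=\omega_0(x^1)$ be a measurable function and $\sfa_0=\sfa_0(x^1)$ a measurable symmetric matrix such that
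$$
\Gamma^{-1}\le\omega_0\le\Gamma,\qquad
\delta_0\omega_0I\le\sfa_0\le\delta_0^{-1}\omega_0I.
$$
Constants $N$ in this section depend only on $d$ and $\delta_0$.

\begin{theorem}\label{lin}
There is $\eps_0=\eps_0(d,\delta_0)>0$ such that every measurable symmetric $\sfa$ satisfying $|\sfa-\sfa_0|\le\eps_0\omega_0$ in a ball is $(N\Gamma^2,1/4)$-regular in that ball.
\end{theorem}

Set $\cH=L_2(\bR,\omega_0\,dx^1)$, $s_*=4(d-1)$, $\cD w=(Dw,w)$, and
$$
\|f\|_s=\Big(\int_{\bR^{d-1}}\|f(\cdot,x')\|_{\cH}^s\,dx'\Big)^{1/s}.
$$

\begin{lemma}\label{mixed}
There is $\eps_0(d,\delta_0)\in(0,\delta_0/2)$ with the following property. Let $|\sfa-\sfa_0|\le\eps_0\omega_0$ in $\bR^d$, $2\le s\le s_*$, and $\|f\|_2+\|f\|_s<\infty$. If $w\in W^1_2(\bR^d)$ satisfies
\begin{equation}\label{weak}
\int(\sfa Dw\cdot D\phi+\omega_0w\phi)=\int\omega_0\,f\cdot\cD\phi,
\qquad\phi\in W^1_2(\bR^d),
\end{equation}
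then $\|\cD w\|_s\le N\|f\|_s$.
\end{lemma}

\begin{proof}
First let $\sfa=\sfa_0$, and take the Fourier transform in $x'$. For $\zeta\in\bR^{d-1}$ define $\cD_\zeta:W^1_2(\bR)\to\cH^{d+1}$ by $\cD_\zeta w=(w',i\zeta w,w)$. Let $\cB=\operatorname{diag}(\sfa_0/\omega_0,1)$. The map $S:f\mapsto\cD w$ is the multiplier
$$
\mathsf m(\zeta)=\cD_\zeta\,(\cD_\zeta^*\cB\cD_\zeta)^{-1}\cD_\zeta^*.
$$
For fixed $\zeta$, give $W^1_2(\bR)$ the norm $\|\cD_\zeta w\|_{\cH}$. By the Lax--Milgram lemma the inverse above has norm at most $N$. The operator $\cD_\zeta$ is affine in $\zeta$, and its partial derivatives have norm at most $(1+|\zeta|^2)^{-1/2}$. Differentiating the product, we get
$$
\|\partial_\zeta^\gamma\mathsf m(\zeta)\|\le N(d,\delta_0,\gamma)(1+|\zeta|)^{-|\gamma|}
$$
for every multi-index $\gamma$. Mikhlin's theorem for Hilbert space valued functions \cite[Theorem 6.1.6]{BL} says that such a multiplier is bounded in $L_s(\bR^{d-1};\cH^{d+1})$, $1<s<\infty$, with a bound independent of the Hilbert space. Hence $\|Sf\|_s\le N\|f\|_s$ for $2\le s\le s_*$.

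In the general case $\cD w=S(f-\cB_1\cD w)$, where $\cB_1$ is multiplication by a matrix of norm at most $\eps_0$. If $N\eps_0\le1/2$, the Neumann series converges in both $\|\cdot\|_2$ and $\|\cdot\|_s$, which gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
The assumptions are invariant under translations and dilations. So let $v$ be a solution in $B_1$ with $(v)_{B_1}=0$, and set $\sfa=\sfa_0$ outside $B_1$. Choose $2=s_0<\dots<s_d=s_*$ with $1/s_j-1/s_{j+1}\le1/d$. Choose $\eta_0,\dots,\eta_d\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$, with $\eta_j=1$ near the support of $\eta_{j+1}$.

The function $w=\eta_{j+1}v$ satisfies \eqref{weak} with $f=(f',f^0)$, where
$$
f'=v\,\sfa D\eta_{j+1}/\omega_0,\qquad
f^0=\eta_{j+1}v-\sfa Dv\cdot D\eta_{j+1}/\omega_0.
$$
Put $\psi=(1-\Delta_{x'})^{-1}f^0$. Since $\omega_0$ is independent of $x'$, we may replace $f$ by $(f'+(0,\psi_{x'}),\psi)$. The Sobolev embedding in $x'$ and Young's inequality for the Bessel kernel give
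$$
\|f'\|_{s_{j+1}}+\|\psi\|_{s_{j+1}}+\|\psi_{x'}\|_{s_{j+1}}
\le N\|\cD(\eta_jv)\|_{s_j}.
$$
Applying Lemma \ref{mixed} $d$ times, and then the Poincar\'e inequality, we obtain $\|\cD(\eta_dv)\|_{s_*}^2\le N\Gamma\int_{B_1}|Dv|^2$. For $\rho\le1/2$, H\"older's inequality in $x'$ now yields
$$
\int_{B_\rho}|Dv|^2\le N\Gamma\rho^{(d-1)(1-2/s_*)}\|\cD(\eta_dv)\|_{s_*}^2
\le N\Gamma^2\rho^{d-3/2}\int_{B_1}|Dv|^2.
$$
For $\rho>1/2$ the required bound is trivial.
\end{proof}

\section{Equations with smooth coefficients}\label{smooth_sec}

In this section and the next, Assumptions \ref{as1} and \ref{as2} hold. In addition, $a$ and $g$ are smooth, and $g(x,t)/t$ is independent of $t$ for small $t$. We fix a solution $u\in C^\infty(B_4)$ of \eqref{EL} such that
$$
\sup_{B_4}|u|\le M,\qquad\cF(u,B_4)\le M.
$$
By the \emph{data} we mean $d$, $p$, $q$, $\delta$, $K$, $\mu$, $M$. Unless stated otherwise, $N$ depends only on the data. Note that $-u$ is also a solution.

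\begin{theorem}\label{apriori}
We have $|Du|\le N$ in $B_1$. The functions $u_{x'}$ and $A^1(x,Du)$ have a modulus of continuity in $B_{1/2}$ depending only on the data.
\end{theorem}

Here we estimate $u_{x'}$. The proof of the theorem is completed in section \ref{flux_sec}. We use the following functions of $x$, where $k=2,\dots,d$:
\begin{gather*}
\xi_k=u_{x^k},\qquad \sigma=A^1(x,Du),\qquad t=|Du|_x,\qquad g=g(x,t),\\
\omega=g/t,\qquad \sfa=A_z(x,Du),\qquad \sfb_k=A_{x^k}(x,Du),\\
E=\omega|D\xi|^2,\qquad H=(1+gt)(1+t)^{2\mu}.
\end{gather*}
By \eqref{growth}, \eqref{Az}, Assumption \ref{as2}, and $2\mu<p$,
$$
N^{-1}\omega I\le\sfa\le N\omega I,\qquad
|\sfb_k|^2\le N\omega H,\qquad \omega|\xi|^2\le NH.
$$
Since $gt=A\cdot Du\le N|\sigma|t+Ng|\xi|$, at every point
\begin{equation}\label{dich}
\text{either}\quad t\le N|\xi|\quad\text{or}\quad g\le N|\sigma|.
\end{equation}

The derivative of $A(x,Du(x))$ in $x^k$ is $\sfa D\xi_k+\sfb_k$. Therefore
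\begin{equation}\label{diff}
\Div(\sfa D\xi_k+\sfb_k)=0.
\end{equation}
Moreover, $\sigma_{x^k}$ is the first component of this vector, and \eqref{EL} gives $\sigma_{x^1}=-\sum_k(\sfa D\xi_k+\sfb_k)^k$. Thus the full gradient of $\sigma$ is controlled without differentiating the coefficients in $x^1$:
\begin{equation}\label{flux}
|D\sigma|^2\le N\omega(E+H).
\end{equation}
Let $\eta$ be Lipschitz with compact support in $B_4$, and let $v=\pm\xi_k$. Testing \eqref{diff} with $\xi_k\eta^2$ and with $(v-l)_+\eta^2$, we get
\begin{align}
\int E\eta^2&\le N\int\omega|\xi|^2|D\eta|^2+N\int H\eta^2,\label{cacc}\\
\int_{\{v>l\}}\omega|Dv|^2\eta^2&\le N\int\omega(v-l)_+^2|D\eta|^2+N\int_{\{v>l\}}H\eta^2.\label{level}
\end{align}

The next proof gains two powers from the boundedness of $u$. This device is classical; see \cite{LU,Ch}. We apply it to a weight built from $\xi$ and a small power of $\sigma$.

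\begin{lemma}\label{Ls}
For every $s<\infty$ we have $\|Du\|_{L_s(B_3)}\le N(s,\mathrm{data})$.
\end{lemma}

\begin{proof}
Fix $\gamma$ with $\mu/(p-1)<\gamma<1/(q-1)$, and set
$$
W=\max\{1,|\xi|,|\sigma|^\gamma\},\quad
\eps=\frac1{\gamma(q-1)}-1>0,\quad
\nu=\max\Big\{1,\frac{2\mu}{\gamma(p-1)}\Big\}<2.
$$
By \eqref{growth} and \eqref{dich},
\begin{equation}\label{W}
W\le N(1+t)\le NW^{1/(\gamma(p-1))},\qquad H\le N(1+gt)W^\nu.
\end{equation}

Let $Z=\{|\sigma|^\gamma>\max(1,|\xi|)\}$. On $Z$ we have $g\le N|\sigma|$. Indeed, the first case of \eqref{dich} gives $g\le N|\sigma|^{\gamma(q-1)}\le N|\sigma|$. Also $t\ge N^{-1}|\sigma|^{1/(q-1)}=N^{-1}W^{1+\eps}$ on $Z$. Hence $\omega/|\sigma|\le NW^{-1-\eps}$ there, and \eqref{flux} gives
\begin{equation}\label{DW}
\omega|DW|^2\le NW^{-2\eps}(E+H)\quad\text{on }Z.
\end{equation}
Almost everywhere outside $Z$, $DW$ equals $0$ or $D|\xi|$. In particular, $\omega|DW|^2\le N(E+H)$ almost everywhere.

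Let $s\ge0$, and let $N$ depend on $s$. Test \eqref{diff} with $\xi_kW^s\eta^2$ and sum over $k$. The term
$$
sW^{s-1}\sum_k\xi_k\,\sfa D\xi_k\cdot DW
$$
is nonnegative outside $Z$. On $Z$ its absolute value is at most $NW^{s-\eps}(E+H)$, by \eqref{DW}. Applying Young's inequality to the other terms, we find
$$
\int EW^s\eta^2\le N\int HW^s(\eta^2+|D\eta|^2)+N_1\int EW^{s-\eps}\eta^2.
$$
Since $N_1W^{s-\eps}\le W^s/2+N$, it follows with the help of \eqref{cacc} that
\begin{equation}\label{EW}
\int EW^s\eta^2\le N\int HW^s(\eta^2+|D\eta|^2).
\end{equation}

Next test \eqref{EL} with $uW^{s+2}\eta^2$. We have $|u|\le M$, $gW\le N(1+gt)$, and $g|DW|\le N(gt)^{1/2}(E+H)^{1/2}$. Hence
$$
\int gt\,W^{s+2}\eta^2\le N\int(E+H)W^s\eta^2+N\int(1+gt)W^{s+1}|\eta D\eta|.
$$
Combine this with \eqref{W} and \eqref{EW}, and note that $W\le N$ where $gt\le1$. We obtain
$$
\int(1+gt)W^{s+2}\eta^2\le N\int(1+gt)W^{s+\nu}(\eta^2+|D\eta|^2).
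$$
Take $\eta=\zeta^m$, where $\zeta\in C_0^\infty(B_4)$, $0\le\zeta\le1$, $\zeta=1$ on $B_3$, and $m$ is so large that $(m-1)(s+2)\ge m(s+\nu)$. Young's inequality then bounds the left-hand side by $N\int_{B_4}(1+gt)\le N$. In view of \eqref{W}, the assertion follows.
\end{proof}

We shall use twice the following form of the iteration lemma of De Giorgi and Stampacchia. Let $\phi(l,\rho)=|\{v>l\}\cap B_\rho|$ and $\beta>1-1/d$. Suppose that
\begin{equation}\label{St}
(l'-l)\,\phi(l',\rho)^{1-1/d}\le C(\rho'-\rho)^{-1}\phi(l,\rho')^\beta
\end{equation}
for $l_0\le l<l'\le l_1$ and $\rho_1\le\rho<\rho'\le\rho_0$. Then $\phi(l_1,\rho_1)=0$, provided that
$$
l_1-l_0\ge N(d,\beta)\,C(\rho_0-\rho_1)^{-1}\phi(l_0,\rho_0)^{\beta-1+1/d}.
$$

\begin{lemma}\label{tang}
We have $|\xi|\le N$ in $B_2$.
\end{lemma}

\begin{proof}
Let $v=\pm\xi_k$, $l\ge1$, and $2\le\rho<\rho'\le3$. Let $\eta$ be a cut-off function between $B_\rho$ and $B_{\rho'}$. On $\{v>1\}$ we have $\omega^{-1}\le NH$. By the Cauchy--Schwarz inequality, \eqref{level}, and Lemma \ref{Ls},
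$$
\int|D((v-l)_+\eta)|\le\frac N{\rho'-\rho}\int_{\{v>l\}\cap B_{\rho'}}H
\le\frac N{\rho'-\rho}\,\phi(l,\rho')^{1-1/(2d)}.
$$
The Sobolev inequality in $W^1_1$ gives \eqref{St} with $\beta=1-1/(2d)$, and so $v\le N$ in $B_2$.
\end{proof}

\section{Proof of Theorem \ref{apriori}}\label{flux_sec}

The following lemma compares the value of the flux at a point with its average. It will give both the boundedness and the continuity of $\sigma$. What matters is that the exponent $\beta$ in (c) can be arbitrarily small.

\begin{lemma}\label{key}
For $\alpha,\beta\in(0,1]$ there is $\kappa_0=\kappa_0(\alpha,\beta,\mathrm{data})\in(0,1]$ with the following property. Let $B_{2R}(y)\subset B_2$, $\Theta\ge2$, $h\ge1/\Theta$, and $\lambda,\omega_1,\omega_2>0$. Assume that
\begin{itemize}
\item[(a)] $\omega|\xi|^2+R^2H\le\omega_2$ in $B_{2R}(y)$, and $\omega\le\omega_1$ in $B_{2R}(y)\cap\{\sigma>\lambda\}$;
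\item[(b)] whenever $\lambda+h\le m\le\sup_{B_R(y)}\sigma$, there is a $(\Theta,\alpha)$-regular matrix on $B_R(y)$ which equals $\sfa$ on $\{|\sigma-m|<h\}$;
\item[(c)] $\kappa:=\omega_1\omega_2/h^2\le\kappa_0\Theta^{-\beta}$.
\end{itemize}
Then $\hat\sigma=\max\{\sigma,\lambda\}$ satisfies $|\hat\sigma(y)-(\hat\sigma)_{B_R(y)}|\le2h$.
\end{lemma}

\begin{proof}
All balls in this proof are centered at $y$, and $c$ denotes absolute constants. For $0<r\le R$ set
$$
m(r)=(\hat\sigma)_{B_r},\qquad\Phi(r)=r^{2-d}\int_{B_r}(E+H),
$$
and let $m(0)=\hat\sigma(y)$. By (a), \eqref{cacc}, \eqref{flux}, and the Poincar\'e inequality,
\begin{equation}\label{bmo}
\begin{gathered}
\Phi(r)\le N\omega_2,\qquad
r|m'(r)|\le N(\omega_1\Phi(r))^{1/2},\\
\big(|\hat\sigma-m(r)|^2\big)_{B_r}\le N\kappa h^2.
\end{gathered}
\end{equation}
In the first two steps we fix $r$ such that $m=m(r)\ge\lambda+h$, and we write $T=|\sigma-m|$. If $\kappa_0$ is small, \eqref{bmo} shows that $T\le h/4$ on at least half of $B_{r/2}$.

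\emph{Step 1. The set where $\sigma$ is far from $m$ carries little energy.} Let
$$
J(l,\rho)=\int_{B_\rho\cap\{T>l\}}E.
$$
Fix an integer $n\ge1$, and denote by $N_n$ constants that depend also on $n$. Put $e=h/(8n)$. Let $h/4\le l\le h/2-2e$ and $r/2\le\rho<\rho'=\rho+r/(2n)\le r$. Use \eqref{cacc} with
$$
\eta=\zeta\min\{(T-l-e)_+/e,\,1\},
$$
where $\zeta$ is a cut-off function between $B_\rho$ and $B_{\rho'}$. With $Y=B_{\rho'}\cap\{l<T<h\}$, this gives
$$
J(l+2e,\rho)\le\frac{N_n\omega_2}{h^2}\int_Y|D\sigma|^2
+\frac{N_n\omega_2}{r^2}|B_{\rho'}\cap\{T>l+e\}|+N\int_{B_r}H.
$$
The function $\min\{(T-l)_+,e\}$ vanishes on half of $B_{r/2}$. By the Poincar\'e inequality, the second term is therefore bounded by $N_n$ times the first. On $Y$ we have $\sigma>\lambda$, so that $|D\sigma|^2\le N\omega_1(E+H)$. Thus
$$
J(l+2e,\rho)\le N_n\kappa J(l,\rho')+N_n\int_{B_r}H.
$$
After $n$ iterations,
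\begin{equation}\label{bad}
J_*:=J(h/2,r/2)+\int_{B_r}H\le N_n\kappa^n\int_{B_r}E+N_n\int_{B_r}H.
\end{equation}

\emph{Step 2. Comparison with a linear equation.} Let $\tilde\sfa$ be the matrix from (b), and set
$$
\chi=\min\{1,(2-2T/h)_+\},\qquad w=\chi\xi_k.
$$
On $\{T<h\}$ we have $\omega^{\pm1}\le N\Theta$, by (b). Almost everywhere, $D\chi$ vanishes outside $\{h/2<T<h\}$, and $Dw$ vanishes outside $\{T<h\}$. Using \eqref{flux} and Lemma \ref{tang}, we get
$$
|D\chi|^2+|Dw|^2\le N\Theta^c(E+H).
$$
Let $v$ solve $\Div(\tilde\sfa Dv)=0$ in $B_{r/2}$ with $v=w$ on the boundary, and put $\phi=w-v$. By the maximum principle $|\phi|\le N$. Testing \eqref{diff} with $\chi\phi$, we find
\begin{align*}
\int\tilde\sfa D\phi\cdot D\phi&=\int\tilde\sfa Dw\cdot D\phi\\
&=\int(\xi_k\sfa D\chi-\chi\sfb_k)\cdot D\phi-\int\phi\,(\sfa D\xi_k+\sfb_k)\cdot D\chi,
\end{align*}
where the integrals are over $B_{r/2}$. Hence $\int|D\phi|^2\le N\Theta^cJ_*$. Also $\int|Dv|^2\le\Theta^2\int|Dw|^2$. Since $Dw=D\xi_k$ almost everywhere on $\{T\le h/2\}$, the regularity of $\tilde\sfa$ yields, for $\tau\le1/2$,
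$$
\int_{B_{\tau r}}(E+H)\le N\Theta^c\tau^{d-2+2\alpha}\int_{B_r}(E+H)+N\Theta^cJ_*.
$$
Together with \eqref{bad} and (a), this gives
$$
\Phi(\tau r)\le\big(N_0\Theta^c\tau^{2\alpha}+N_n\Theta^c\tau^{2-d}\kappa^n\big)\Phi(r)
+N_n\Theta^c\tau^{2-d}(r/R)^2\omega_2,
$$
where $N_0\ge1$ and $c$ are independent of $n$.

Define $\tau$ by $N_0\Theta^c\tau^{2\alpha}=1/4$. Choose $n$ with $\beta n\ge c+c(d-2)/(2\alpha)$. By (c), we can then choose $\kappa_0$, independently of $\Theta$, so that the second term in parentheses is at most $1/4$. From now on $N$ and $c_1$ may depend also on $\alpha$ and $\beta$. We have shown that
\begin{equation}\label{decay}
\Phi(\tau r)\le\tfrac12\Phi(r)+N\Theta^{c_1}(r/R)^2\omega_2
\quad\text{if }m(r)\ge\lambda+h.
\end{equation}

\emph{Step 3. Summation over scales.} Suppose that $m(r)\ge\lambda+h$ on an interval $[r_2,r_1]\subset[0,R]$. Iterate \eqref{decay} starting from $r_1$, and use $\Phi(r)\le\tau^{2-d}\Phi(r')$ for $\tau r'\le r\le r'$. Together with \eqref{bmo} we obtain, with a larger $c_1$,
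$$
\Phi(r)\le N\omega_2\min\{1,\Theta^{c_1}2^{-j}\}
\quad\text{for }r\in[\tau^{j+1}r_1,\tau^jr_1]\cap[r_2,r_1].
$$
Consequently,
\begin{align*}
\int_{r_2}^{r_1}|m'(r)|\,dr
&\le N\kappa^{1/2}h\,\log(1/\tau)\sum_{j\ge0}\min\{1,\Theta^{c_1}2^{-j}\}^{1/2}\\
&\le N\kappa^{1/2}(\log\Theta)^2h\le h
\end{align*}
if $\kappa_0$ is small enough.

If $m(r)\ge\lambda+h$ on all of $[0,R]$, we are done. Otherwise each $r$ with $m(r)>\lambda+h$ lies in an interval as above, at one end of which $m=\lambda+h$. Then $\lambda\le m\le\lambda+2h$ on $[0,R]$, and the assertion follows again.
\end{proof}

\begin{lemma}\label{lip}
We have $|Du|\le N$ in $B_1$.
\end{lemma}

\begin{proof}
By \eqref{dich} and Lemma \ref{tang}, it suffices to bound $\sigma$. Let $y$ maximize $(2-|x|)|\sigma(x)|$ over $\bar B_2$, and set $\Lambda=2|\sigma(y)|$ and $\varrho=1-|y|/2$. Then $|\sigma|\le\varrho\Lambda\le\Lambda$ in $B_1$, and $|\sigma|\le\Lambda$ in $B_\varrho(y)$. We may assume that $\varrho\Lambda\ge2$ and, changing the sign of $u$ if necessary, that $\sigma(y)=\Lambda/2$. We show that $\Lambda$ cannot be large in terms of the data.

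Put $\theta=1/(q-1)\in(0,1]$. In $B_\varrho(y)$, \eqref{dich} gives $g\le N\Lambda$, and hence $t\le N\Lambda^{1/(p-1)}$. Where $t\ge1$ or $\sigma\ge1$, we have $t\ge N^{-1}g^\theta$, and so $\omega\le N\Lambda^{1-\theta}$. Where $t\le1$, we have $\omega|\xi|^2\le N$. Choose $c_0=c_0(\mathrm{data})\ge2$ so that $R=\Lambda^{-c_0}$ satisfies $R^2H\le N$ in $B_\varrho(y)$. Then $B_{2R}(y)\subset B_\varrho(y)$. For $\Lambda\ge8$, condition (a) of Lemma \ref{key} holds with
$$
\lambda=\Lambda/8,\qquad\omega_1=\omega_2=N\Lambda^{1-\theta}.
$$

We turn to (b). Let $m\in[\Lambda/8,\Lambda]$, and let $e_1$ be the first basis vector. Define $s=s(x^1)>0$ by $A^1(x^1,y',se_1)=m$, and set
$$
\omega_0(x^1)=m/s,\qquad\sfa_0(x^1)=A_z(x^1,y',se_1).
$$
By \eqref{growth},
$$
N^{-1}\Lambda^\theta\le s\le N\Lambda^{1/(p-1)},\qquad Rs^\mu\le N/\Lambda.
$$
By \eqref{Az}, the pair $\omega_0,\sfa_0$ is as in section \ref{lin_sec}, with $\delta_0$ depending only on the data and $\Gamma\le N\Lambda^{1/(p-1)}$. This fixes $\eps_0$ in Theorem \ref{lin} independently of $\Lambda$. For $|x'-y'|\le R$ and $|z-se_1|\le s/2$, formula \eqref{Az} and Assumption \ref{as2} give
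\begin{gather*}
|A_z(x,z)-\sfa_0(x^1)|\le N\omega_0\big(|z-se_1|/s+1/\Lambda\big),\\
|A^1(x,se_1)-m|\le Nm/\Lambda.
\end{gather*}
Fix $\eps=\eps(\mathrm{data})\le1/4$ so that, for large $\Lambda$, the first bound is at most $\eps_0\omega_0$ whenever $|z-se_1|\le2\eps s$. For large $\Lambda$ and $x\in B_R(y)$ we have $|\xi(x)|\le N\le\eps s$, and
\begin{align*}
\pm\big[A^1\big(x,((1\pm\eps)s,\xi(x))\big)-m\big]
&\ge N^{-1}\omega_0\eps s-N\omega_0-Nm/\Lambda\\
&\ge m(\eps/N-N\Lambda^{-\theta})\ge\eps_1\Lambda,
\end{align*}
where $\eps_1=\eps_1(\mathrm{data})\in(0,1/16]$. Set $h=\eps_1\Lambda$. Since $A^1$ increases in $z_1$, the inequality $|\sigma(x)-m|<h$ implies $|u_{x^1}(x)-s|\le\eps s$, and therefore $|\sfa-\sfa_0|\le\eps_0\omega_0$ at $x$.

Consider the matrix equal to $\sfa$ on $\{|\sigma-m|<h\}$ and to $\sfa_0$ elsewhere. By Theorem \ref{lin} it is $(\Theta,1/4)$-regular with $\Theta=N\Lambda^{2/(p-1)}$. This proves (b).

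Finally, $\kappa\le N\Lambda^{-2\theta}$, so (c) holds with $\beta=\theta(p-1)/2$ for large $\Lambda$. Lemma \ref{key}, and Lemma \ref{Ls} applied to bound $\sigma$ in $L_{2c_0d}(B_3)$, give
$$
\Lambda/2\le\lambda+2h+(|\sigma|)_{B_R(y)}\le\Lambda/4+NR^{-1/(2c_0)}=\Lambda/4+N\Lambda^{1/2}.
$$
Hence $\Lambda\le N$.
\end{proof}

Now $A(x,Du)$, $H$, and $\sfb_k$ are bounded by $N$ in $B_1$; for $\sfb_k$ we use $\mu<p-1$. On the part of $B_1$ where $|\xi|+|\sigma|\ge\eps$ we have $\omega^{\pm1}\le N_\eps$. Here and below $N_\eps$ depends on $\eps$ and the data. The next lemma is the usual alternative from the theory of the $p$-Laplacian (see \cite{DB}), restricted to tangential derivatives.

\begin{lemma}\label{alt}
For $\eps\in(0,1)$ there is $r_\eps\in(0,1/4)$, depending only on $\eps$ and the data, with the following property. If $y\in B_{1/2}$ and $v=\pm\xi_k$, then either $v\le3\eps$ in $B_{r_\eps}(y)$ or $v\ge\eps$ in $B_{r_\eps}(y)$.
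\end{lemma}

\begin{proof}
We may take $v=\xi_k$. Balls are centered at $y$, and $r\le1/4$. For $\eps<l\le2\eps$ put $\psi=\min\{(l-v)_+,l-\eps\}$. Let $\zeta$ be a smooth cut-off function between $B_\rho$ and $B_{\rho'}$, where $r/2\le\rho<\rho'\le r$. Testing \eqref{diff} with $\psi\zeta^2$ and integrating by parts in $x^k$, we get
$$
\int\zeta^2(\sfa Dv+\sfb_k)\cdot D\psi=\int A(x,Du)\cdot(\psi D\zeta^2)_{x^k}.
$$
Since $D\psi=-Dv$ on $\{\eps<v<l\}$ and $D\psi=0$ almost everywhere else, it follows that
$$
\int|D(\psi\zeta)|^2\le N_\eps(\rho'-\rho)^{-2}|\{v<l\}\cap B_{\rho'}|.
$$
This gives \eqref{St} for $-v$, with $\beta=1$ and levels in $[-2\eps,-\eps]$. So there is $\vartheta=\vartheta(\eps,\mathrm{data})>0$ such that
$$
|\{v\le2\eps\}\cap B_r|\le\vartheta|B_r|
\quad\text{implies}\quad v\ge\eps\ \text{ in }B_{r/2}.
$$

Suppose instead that this measure exceeds $\vartheta|B_r|$. For $l\ge2\eps$, inequality \eqref{level} holds with $\omega$ and $H$ replaced by $1$ and with the constant $N_\eps$. De Giorgi's lemma on the reduction of the supremum \cite[Chapter 2, \S6]{LU} then gives
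$$
\sup_{B_{r/2}}(v-2\eps)_+\le(1-1/N_\eps)\sup_{B_{2r}}(v-2\eps)_++N_\eps r.
$$
Apply this alternative for $r=4^{-j}$, $j=1,\dots,j_0$. If the first case never occurs and $j_0=j_0(\eps,\mathrm{data})$ is large, then $v\le3\eps$ in the ball of radius $r_\eps=4^{-j_0}/2$. Otherwise $v\ge\eps$ there.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{apriori}]
Fix $\lambda\in(0,1)$ and $y\in B_{1/2}$. We find a ball centered at $y$, of radius depending only on $\lambda$ and the data, in which $(\xi,\sigma)$ oscillates by at most $N\lambda$. Let $\eps\le\lambda$ be chosen below.

Suppose first that one of the functions $\pm\xi_k$ is at least $\eps$ in $B_{r_\eps}(y)$. Then all equations \eqref{diff} are uniformly elliptic in this ball. The De Giorgi--Nash theorem and Caccioppoli's inequality give
$$
\int_{B_\rho(x)}|D\xi|^2\le N_\eps\rho^{d-2+2\alpha_\eps}
$$
for balls contained in $B_{r_\eps/2}(y)$, with some $\alpha_\eps\in(0,1)$. By \eqref{flux}, the same holds for $D\sigma$. Morrey's lemma gives a H\"older estimate for $(\xi,\sigma)$, and hence the required ball.

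Otherwise $|\xi|\le N\eps$ in $B_{r_\eps}(y)$, by Lemma \ref{alt}. Then $\omega|\xi|^2\le Ng|\xi|\le N\eps$ there. Put $R=\min\{r_\eps/4,\eps^{1/2}\}$, $h=\lambda$, and $\omega_2=N\eps$. At each center $x\in B_R(y)$, conditions (a) and (b) of Lemma \ref{key} hold with $\omega_1$, $\Theta$, $\alpha$ depending only on $\lambda$ and the data. For (b), extend $\sfa$ by the identity matrix and use the De Giorgi--Nash theorem. Now choose $\eps=\eps(\lambda,\mathrm{data})$ so that (c) holds with $\beta=1$. We obtain
$$
|\hat\sigma(x)-(\hat\sigma)_{B_R(x)}|\le2\lambda,\qquad x\in B_R(y).
$$
The average is Lipschitz in $x$ with constant $N/R$. So $\max\{\sigma,\lambda\}$ oscillates by at most $N\lambda$ in $B_{\lambda R}(y)$. The same argument applies to $-\sigma$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final_sec}

From now on only Assumptions \ref{as1} and \ref{as2} are imposed. We first prove that minimizers are bounded. Here too the integrand is differentiated only in $x'$.

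\begin{lemma}\label{bdd}
Let $u$ be a local minimizer in a neighborhood of $\bar Q_2$, with $(u)_{Q_2}=0$ and $\cF(u,Q_2)\le M$. Then $|u|\le N(\mathrm{data})$ in $Q_1$.
\end{lemma}

\begin{proof}
For $\varphi,\psi\ge0$ and $1\le r\le2$ we have
\begin{equation}\label{slice}
\int_{Q_r}\varphi\,\psi^{\frac1{d-1}}\le
N\int_{Q_r}(\varphi+|\varphi_{x'}|)\,\Big(\int_{Q_r}(\psi+|\psi_{x^1}|)\Big)^{\frac1{d-1}}.
\end{equation}
Indeed, on each slice $x^1=\mathrm{const}$ use H\"older's inequality and the embedding of $W^1_1$ into $L_{(d-1)/(d-2)}$ (into $L_\infty$ if $d=2$). Then bound $\sup_{x^1}\int\psi\,dx'$ by the last integral.

Let $v=\max\{u,1\}$ and $v_k=\min\{v,k\}$, and write $G(w)$ for $G(x,w(x))$. For $s\ge0$ take $\varphi=G(v_k)v_k^s$ and $\psi=v_k^{s+1}$. We have $g(x,t)t'\le N(G(x,t)+G(x,t'))$, and $|G_{x'}(x,t)|\le Nt^\mu G(x,t)$ for $t\ge1$. Therefore
\begin{equation}\label{phi}
\varphi+|\varphi_{x'}|+\psi+|\psi_{x^1}|
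\le N(1+s)\big(G(|Dv|)+G(v_k)v_k^{1/d}\big)v_k^s.
\end{equation}
For $s=0$ the last factor in \eqref{slice} is at most $N$, since $\|v\|_{W^1_1(Q_2)}\le N$. Thus
$$
\int_{Q_2}G(v_k)v_k^{1/(d-1)}\le N+N\int_{Q_2}G(v_k)v_k^{1/d}.
$$
Absorbing the last term and letting $k\to\infty$, we get $\int_{Q_2}G(v)v^{1/d}\le N$.

Let $1\le r<r'\le2$ and $l\ge1$, and let $\eta$ be a cut-off function between $Q_r$ and $Q_{r'}$. By what we have just proved, $(u-l)_+\eta^q$ has finite energy. By \eqref{growth} it is then an admissible test function in \eqref{EL}. Using $\eta^{q-1}g(x,t)\le g(x,\eta t)$, we obtain
$$
\int_{Q_r\cap\{v>l\}}G(|Dv|)\le N(r'-r)^{-q}\int_{Q_{r'}\cap\{v>l\}}G(v).
$$
Multiply by $sl^{s-1}$, integrate over $l>1$, and add the case $l=1$. This bounds $\int_{Q_r}G(|Dv|)v^s$ by $N(r'-r)^{-q}\int_{Q_{r'}}G(v)v^s$. Now \eqref{slice} and \eqref{phi} give, with $\beta=s+1/d$,
$$
\Big(\int_{Q_r}v^{\beta d/(d-1)}G(v)\Big)^{(d-1)/d}
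\le\frac{N(1+\beta)}{(r'-r)^q}\int_{Q_{r'}}v^\beta G(v).
$$
Moser's iteration with respect to the measure $G(v)\,dx$, started at $\beta=1/d$, shows that $v\le N$ in $Q_1$. The same applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The change $u\mapsto u(x_0+r\,\cdot)/r$, $r\le1$, preserves the assumptions. By Lemma \ref{bdd} and a covering argument, we may assume that $\bar B_4\subset\Omega$, $|u|\le M$ in $B_4$, and $\cF(u,B_4)\le M$. It suffices to prove the assertions in $B_{1/2}$.

We approximate $G$ from below at infinity, so that no density theorem is needed. Let $\ell(x,\tau)=\log g(x,e^\tau)$. For integers $j\ge k\ge1$ take a smooth $\chi$ with $0\le\chi'\le1$ and $|\chi''|\le2$, such that $\chi(\tau)=\tau$ on $[-j,k]$ and $\chi'=0$ outside $[-j-1,k+1]$. Set
$$
\tilde\ell(x,\tau)=\ell(x,\chi(\tau))+(p-1)(\tau-\chi(\tau))_+-(\chi(\tau)-\tau)_+.
$$
Then $p-1\le\tilde\ell_\tau\le q-1$, and $\tilde\ell\le\ell$ for $\tau\ge-j$. Mollify $\tilde\ell$ in $(x,\tau)$ and $a$ in $x$, at the scale $1/j$. Let $g_{k,j}(x,e^\tau)$ be the exponential of the mollified function, and let $\cF_{k,j}$ be the resulting functional.

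These data satisfy Assumptions \ref{as1} and \ref{as2} with the same $p$, $q$, $\mu$, and with new constants $\delta$, $K$ independent of $k$ and $j$. The function $g_{k,j}$ equals a smooth positive function of $x$ times $t$ for small $t$, and such a function times $t^{p-1}$ for large $t$. For fixed $k$ the integrands are bounded by $N(k)(1+|z|^p)$. As $j\to\infty$, they converge for almost every $x$ to a limit not exceeding $G(x,|z|_x)$. Since $Du\in L_p(B_4)$, we can choose $j=j(k)$ so that $\cF_k=\cF_{k,j(k)}$ satisfies
$$
\cF_k(u,B_4)\le\cF(u,B_4)+1/k.
$$
For almost every $x$, the integrand of $\cF_k$ and its gradient $A_k(x,\cdot)$ converge to those of $\cF$, locally uniformly in $z$.

Let $u_k$ minimize $\cF_k(\cdot,B_4)$ in $u+\mathring W^1_p(B_4)$. By truncation $|u_k|\le M$. The field $A_k$ is smooth, $(A_k)_z$ is comparable to $(1+|z|)^{p-2}I$, and $|(A_k)_x|\le N(k)(1+|z|)^{p-1}$. Bounded weak solutions of such equations are smooth in the interior \cite[Chapter 4]{LU}. Hence Theorem \ref{apriori} applies to $u_k$ with constants independent of $k$. After rescaling, it also bounds $Du_k$ uniformly on every compact subset of $B_4$.

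The sequence $u_k$ is bounded in $W^1_p(B_4)$, so a subsequence converges weakly to some $v\in u+\mathring W^1_p(B_4)$. For $r<4$, the uniform gradient bound gives $\cF_k(u_k,B_r)-\cF(u_k,B_r)\to0$. By lower semicontinuity,
$$
\cF(v,B_r)\le\liminf_{k\to\infty}\cF_k(u_k,B_4)\le\cF(u,B_4).
$$
Let $r\uparrow4$. Minimality of $u$ and strict convexity imply $v=u$. In particular, $|Du|\le N$ in $B_1$.

Along a further subsequence, $(u_k)_{x'}$ and $A_k^1(x,Du_k)$ converge uniformly in $B_{1/2}$. Their limits $\xi$ and $\sigma_*$ have the modulus of continuity from Theorem \ref{apriori}, and $\xi=u_{x'}$. For almost every $x$, each limit point $z_1$ of the bounded sequence $(u_k)_{x^1}(x)$ satisfies
$$
A^1\big(x,(z_1,\xi(x))\big)=\sigma_*(x).
$$
This equation has only one solution $z_1$. So $(u_k)_{x^1}$ converges almost everywhere, necessarily to $u_{x^1}$, and $\sigma_*=A^1(x,Du)$ almost everywhere in $B_{1/2}$.
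\end{proof}

\end{document}
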